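\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{System Approximation from Pointwise Samples\\ and Logarithmic Oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many samples are needed to implement all stable linear time-invariant
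(LTI) systems on the Paley--Wiener space $\PW_\pi^1$ by a sampling series. Boche and
M\"onich proved that the series of a complete interpolating sequence diverges for some
system and some signal, even with oversampling. We prove this for arbitrary sampling
points, reconstruction functions, and orders of summation, provided that the number of
samples in $[-R,R]$ is $o(R\log R)$. This bound is sharp: for every $\epsilon>0$ there is
a series with at most $\epsilon R\log R$ samples in $[-R,R]$, for large $R$, that converges
uniformly for every system and every signal. Its terms must be reordered, because in the
natural order no density suffices. We also settle a conjecture of Boche and M\"onich on
the Lebesgue functions of complete interpolating sequences. The conjectured logarithmic
lower bound holds inside the band, with the sharp constant $4/\pi^2$, but it is false at
the band edges.
\end{abstract}

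\section{Introduction}

A digital implementation of an analog system sees its input only through a sequence of
measurements, in the simplest case through the signal values at discrete time instants.
For bandlimited signals of finite energy this is no restriction: the Shannon series
converges in norm, and every stable linear time-invariant (LTI) system can be applied to
it term by term. For the larger space $\PW_\pi^1$ of bandlimited signals with integrable
Fourier transform, the resulting approximation process can diverge.

This phenomenon has been studied extensively by Boche and M\"onich. They treated
equidistant sampling with oversampling and general kernels in \cite{BM10}, and complete
interpolating sequences in \cite{BM11}. The closest result to ours is
\cite[Theorem~2]{BM14}: for every complete interpolating sequence there is a stable LTI
system whose approximation process diverges at a given time instant for some signal,
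however small the bandwidth is chosen. Strong divergence of the peak value for equidistant
sampling was proved later in \cite{BM15}. Convergent processes were obtained in
\cite{BM14,MB17} by replacing the samples with more general measurement functionals. For a
survey, see \cite{BP15}.

In \cite{BM14} the reconstruction functions are biorthogonal to the samples, and the terms
are summed in a prescribed order. With oversampling, neither choice is forced. This raises
three questions. Is the divergence caused by these choices or by pointwise sampling
itself? If it can be avoided, how many samples are needed? Can it be avoided, for complete
interpolating sequences, by passing to a subsequence of the partial sums? The last question
is the subject of \cite[Conjecture~3]{BM14}, of which we know no earlier solution.

We answer these questions. Every sampling series with $o(R\log R)$ samples in $[-R,R]$
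fails for some system and some signal, and any positive multiple of $R\log R$ samples is
enough for a series that works for all of them. Thus no constant oversampling factor
suffices, while a logarithmically growing one does. For complete interpolating sequences
no fixed subsequence helps, although the inequality conjectured in \cite{BM14} turns out
to be false as stated.

Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:div} we prove the
divergence theorem. Section~\ref{sec:over} contains the matching convergence theorem and
shows that a reordering of the samples is necessary. Subsequences and the conjecture are
treated in Section~\ref{sec:sub}.

\section{Notation}\label{sec:notation}

We write $\hat f(\omega)=\int f(t)\e^{-\iu\omega t}\di t$ for the Fourier transform, and
likewise for finite measures. A \emph{band} is a compact interval $J\subset[-\pi,\pi]$ of
length $|J|>0$. For $p=1,2$, the space $\PW_J^p$ consists of the functions
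$f(t)=\frac1{2\pi}\int_J\hat f(\omega)\e^{\iu\omega t}\di\omega$ with $\hat f\in L^p(J)$,
and $\PW_\sigma^p=\PW_{[-\sigma,\sigma]}^p$. We put
$\|f\|_{\PW^1}=\frac1{2\pi}\int|\hat f|$. Then $\|f\|_\infty\le\|f\|_{\PW^1}$, and
$\|f\|_{\PW^1}\le\|f\|_2$ for $f\in\PW_\pi^2$.

The stable LTI systems $T\colon\PW_\pi^1\to\PW_\pi^1$ are the operators
\[
 (Tf)(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\hat f(\omega)\hat h_T(\omega)\e^{\iu\omega t}\di\omega
\]
with transfer function $\hat h_T\in L^\infty[-\pi,\pi]$; see \cite{BM10}. The impulse
response is $h_T=T\sinc$, where $\sinc t=\sin(\pi t)/(\pi t)$. For a bounded operator
$\Phi$ on $\PW_\pi^1$, we denote the norm of its restriction to $\PW_J^1$ by $\|\Phi\|_J$.

The letter $C$ denotes positive constants that may change from line to line, and
$\Var(b)$ is the total variation of a function $b$. We fix an even Schwartz function
$\kappa$ such that $\hat\kappa$ is supported in $[-1,1]$, $0\le\hat\kappa\le1$, and
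$\hat\kappa(0)=1$. We set $\kappa_a(t)=a\kappa(at)$. The following smoothing estimate will
be used in Sections \ref{sec:over} and~\ref{sec:sub}.

\begin{lemma}\label{lem:smooth}
Let $X\subset\R$ have at most $m$ points in each half-open interval of length one, and for
$x\in X$ let $|x'-x|\le1$. If $b$ has bounded variation, then
\[
 \sum_{x\in X}|(b*\kappa)(x')-b(x)|\le Cm\Var(b).
\]
If $b$ is continuous, piecewise linear, and compactly supported, then
\[
 \sum_{x\in X}|(b*\kappa)(x)-b(x)|\le Cm\Var(b').
\]
The same bounds, with $m=1$, hold for $\|b*\kappa-b\|_1$.
\end{lemma}

\begin{proof}
Let $I_x=[x-|s|-1,x+|s|+1]$. Then $|b(x'-s)-b(x)|$ is at most the variation of $b$ on
$I_x$, and $|b(x-s)-b(x)+sb'(x)|$ is at most $|s|$ times the variation of the right
derivative $b'$ on $I_x$. No point lies in more than $m(2|s|+3)$ of the intervals $I_x$.
We sum over $x$, integrate against $|\kappa(s)|$, and use $\int\kappa=1$ and
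$\int s\kappa(s)\di s=0$. The last assertion follows by averaging over $X=y+\Z$,
$0\le y<1$.
\end{proof}

\section{Sampling-Based Measurements}\label{sec:div}

\subsection{Basics of General Sampling Series}

A \emph{sampling series} is given by any sequence of points $\{t_n\}_{n\in\N}\subset\R$
and any sequence of reconstruction functions $\{\psi_n\}_{n\in\N}\subset\PW_\pi^1$. Its
partial sums and the associated system approximation process are
\[
 S_Nf=\sum_{n=1}^Nf(t_n)\psi_n,\qquad TS_Nf=\sum_{n=1}^Nf(t_n)\,T\psi_n .
\]
The points may come in any order and may be repeated. We measure the sampling effort by
\[
 \nu(R)=\#\{n\in\N:|t_n|\le R\}.
\]
The only requirement will be that the series reconstructs very regular signals.

\begin{definition}
A sampling series is \emph{consistent} on a band $J$ if $(S_Nf)(t)\to f(t)$ for all
$t\in\R$ and all $f$ such that $\hat f$ is infinitely differentiable and supported in the
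interior of $J$.
\end{definition}

For example, every frame expansion in $\PW_J^2$ whose coefficients are samples is
consistent on $J$, in every order. With
$K_N(\omega,\eta)=\sum_{n\le N}\e^{\iu\omega t_n}\hat\psi_n(\eta)$ we have
$\widehat{S_Nf}(\eta)=\frac1{2\pi}\int\hat f(\omega)K_N(\omega,\eta)\di\omega$, and
therefore
\begin{equation}\label{eq:norm}
 \|S_N\|_J=\max_{\omega\in J}\frac1{2\pi}\int_{-\pi}^{\pi}|K_N(\omega,\eta)|\di\eta .
\end{equation}
As in \cite{BM14}, divergence is deduced from unbounded norms by applying the
Banach--Steinhaus theorem twice.

\begin{lemma}\label{lem:BS}
Let $t\in\R$, let $\{\Phi_j\}_{j\in\N}$ be bounded operators on $\PW_\pi^1$, and let
$\mathcal J$ be a countable family of bands with $\sup_j\|\Phi_j\|_J=\infty$ for all
$J\in\mathcal J$. Then there is a stable LTI system $T_*$ with continuous transfer
function such that for every $J\in\mathcal J$ some $f_*\in\PW_J^1$ satisfies
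$\limsup_j|(T_*\Phi_jf_*)(t)|=\infty$.
\end{lemma}

\begin{proof}
The norm $\|g\|_{\PW^1}$ is the supremum of $|(Tg)(t)|$ over all $\hat h_T$ in the unit
ball of $C[-\pi,\pi]$. Hence the operator from $C[-\pi,\pi]$ to $(\PW_J^1)^*$ that maps
$\hat h_T$ to the functional $f\mapsto(T\Phi_jf)(t)$ has norm $\|\Phi_j\|_J$. For each
$J\in\mathcal J$, these functionals are therefore unbounded in $j$ for a residual set of
$\hat h_T$. We choose $\hat h_{T_*}$ in the intersection of these sets. A second
application of the Banach--Steinhaus theorem gives $f_*$.
\end{proof}

\subsection{Divergence for Arbitrary Points and Reconstruction Functions}

Our main result is the following.

\begin{theorem}\label{th:div}
Let $0<\sigma\le\pi$ and $t\in\R$. Consider any sampling series that is consistent on
$[-\sigma,\sigma]$ and satisfies $\nu(R)=o(R\log R)$ as $R\to\infty$. Then there exists a
stable LTI system $T_*$ with continuous transfer function such that for every band
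$J\subset[-\sigma,\sigma]$ there is a signal $f_*\in\PW_J^1$ with
\[
 \limsup_{N\to\infty}\left|\sum_{n=1}^Nf_*(t_n)(T_*\psi_n)(t)\right|=\infty .
\]
\end{theorem}

\begin{remark}
Theorems 2 and 3 of \cite{BM14} are the special case of a complete interpolating sequence
with its Lagrange functions, in the order $k=0,1,-1,2,-2,\dots$. There $\nu(R)=O(R)$, and
the individual terms are bounded, so it does not matter that \cite{BM14} uses only every
second partial sum. In addition, our $T_*$ is the same for all bands, whereas the system
in \cite[Theorem~3]{BM14} depends on the band.
\end{remark}

Theorem~\ref{th:div} follows from a quantitative trade-off between stability and sampling
effort.

\begin{theorem}\label{th:quant}
There is an absolute constant $c>0$ with the following property. If a sampling series is
consistent on a band $J$, if $\nu(R)=O(R^s)$ for some $s$, and if
$M=\limsup_N\|S_N\|_J<\infty$, then
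\[
 \liminf_{R\to\infty}\frac{\nu(R)}{R\log R}\ge\frac{c\,|J|}{M}.
\]
\end{theorem}

\begin{remark}
The logarithmic bounds for Lebesgue functions due to Olevskii \cite{Ol66}, Bochkarev
\cite{Bo75}, Kwapie\'n and Szarek \cite{KS79}, and Szarek \cite{Sz80}, on the last of
which \cite{BM14} is based, concern orthogonal or biorthogonal systems. An oversampled
series has no such structure. In the language of Schauder frames, Theorem~\ref{th:quant}
is a density condition for conditional expansions. Unconditional Schauder frames of
exponentials in $L^p$, $p\ne2$, were excluded by Lev and Tselishchev \cite{LT25,LT26}.
\end{remark}

We need two lemmas on exponential sums. The first is a weighted form of an inequality of
Borwein and Erd\'elyi \cite{BE06}; we include the short proof. Let $\chi(u)=1-|u|$.

\begin{lemma}\label{lem:BE}
If $G$ is a linear combination of at most $h$ functions $\e^{\iu\lambda u}$,
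$\lambda\in\R$, then
\[
 \max_{|u|\le1}|\chi(u)G(u)|^2\le4h\int_{-1}^1\chi(u)|G(u)|^2\di u .
\]
\end{lemma}

\begin{proof}
Let $|u|<1$ and $\delta=\chi(u)/2$. Let $\{e_i\}$ be a basis of the span $E$ of the given
exponentials that is orthonormal in $L^2[0,\delta]$. Since
$\int_0^\delta\sum_i|e_i|^2\le h$, there is an $s\in[0,\delta]$ with
$\sum_i|e_i(s)|^2\le h/\delta$. Thus $|F(s)|^2\le(h/\delta)\int_0^\delta|F|^2$ for all
$F\in E$. Because $E$ is translation invariant, we may take $F=G(\cdot+u-s)$, which gives
$4\delta^2|G(u)|^2\le4h\delta\int_{u-\delta}^{u+\delta}|G|^2$. Finally, $\chi\ge\delta$ on
$[u-\delta,u+\delta]$.
\end{proof}

The second lemma is the key step. It gains a logarithm over the bound
$|G(0)|\le4h\int_{-1}^1|G|$, which follows from Lemma~\ref{lem:BE}, when all partial sums
are under control. Nothing is assumed about the spacing of the frequencies or the size of
the coefficients.

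\begin{lemma}\label{lem:key}
Let $\lambda_1,\dots,\lambda_m\in\R$, $b_1,\dots,b_m\in\C$, and
$G_n(u)=\sum_{k\le n}b_k\e^{\iu\lambda_ku}$. Then, with an absolute constant $C_1$,
\[
 |G_m(0)|\le C_1\frac{m}{\log(2m)}\max_{1\le n\le m}\int_{-1}^1|G_n(u)|\di u .
\]
\end{lemma}

\begin{proof}
We start with a scalar inequality of Gagliardo--Nirenberg type. The use of such
inequalities for Lebesgue functions goes back to Bochkarev \cite{Bo75} and Kashin
\cite{Ka78}. If $z_0,\dots,z_Q\in\C$ and $|z_{i+1}-z_i|\le L$ for all $i$, then
\begin{equation}\label{eq:GN}
 \sum_{0\le i<i'\le Q}\frac{|z_{i'}-z_i|^2}{(i'-i)^2}\le8L\sum_{i=0}^Q|z_i| .
\end{equation}
Indeed, assign each pair to the member with the larger modulus. The pairs assigned to
$z_i$ contribute at most $2\int_0^\infty\min(L,2|z_i|/s)^2\di s=8L|z_i|$.

Assume $G_m(0)\ne0$, and append zero terms so that there are $2^p$ terms, where
$m\le2^p<2m$. Put $G_0=0$, $\mu=\max_n\int_{-1}^1|G_n|$, and $x_n=\chi G_n$. Let
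$\|\cdot\|$ be the maximum norm on $[-1,1]$, and define
\[
 v_j=2^{-j}\max_{0\le i<2^{p-j}}\|x_{(i+1)2^j}-x_{i2^j}\|,\qquad 0\le j\le p .
\]
Since $2|b_k|=\int_{-1}^1|G_k-G_{k-1}|\le2\mu$, the triangle inequality gives
\[
 \mu\ge v_0\ge v_1\ge\dots\ge v_p\ge\frac{|G_m(0)|}{2m}.
\]
We claim that this sequence cannot stay nearly constant for long:
\begin{equation}\label{eq:claim}
 v_j\le2v_{j+q}\quad\Longrightarrow\quad q+1\le\frac{800\mu}{v_{j+q}} .
\end{equation}
This is clear for $q\le3$, so let $q>3$. Put $v=v_{j+q}$, $B=2^j$, and $Q=2^q$. Let the
maximum in the definition of $v_{j+q}$ be attained on the block that starts at $n_0$, and
set $y_i=x_{n_0+iB}$ for $0\le i\le Q$. Then
\[
 \|y_Q-y_0\|=vBQ,\qquad\|y_{i+1}-y_i\|\le L:=2vB .
\]
Let $1\le h\le Q/8$. If $i$ runs through one residue class modulo $h$ in $[0,Q-h]$, the
norms $\|y_{i+h}-y_i\|$ add up to at least $vBQ-2hL\ge vBQ/2$. Summing over the $h$
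classes and using the Cauchy--Schwarz inequality, we obtain
\[
 \sum_{i=0}^{Q-h}\|y_{i+h}-y_i\|^2\ge\frac{h^2v^2B^2Q}{4}.
\]
The function $(y_{i+h}-y_i)/\chi$ is a combination of at most $hB$ exponentials. Hence
Lemma~\ref{lem:BE} gives
\[
 \sum_{i=0}^{Q-h}\int_{-1}^1\frac{|y_{i+h}-y_i|^2}{h^2}\,\frac{\mathrm du}{\chi}
 \ge\frac{v^2BQ}{16h}.
\]
We sum over $h\le Q/8$ and apply \eqref{eq:GN} to $z_i=y_i(u)$ for each $u$. This yields
\[
 \frac{v^2BQ}{16}(q-3)\log2\le8L\sum_{i=0}^Q\int_{-1}^1|y_i|\,\frac{\mathrm du}{\chi}
 \le32vBQ\mu .
\]
Thus $q-3\le740\mu/v$, and \eqref{eq:claim} follows because $v\le\mu$.

For $i\ge0$, the indices $j$ with $2^iv_p\le v_j<2^{i+1}v_p$ are consecutive. By
\eqref{eq:claim}, there are at most $800\mu/(2^iv_p)$ of them. Summing over $i$, we get
\[
 \log(2m)\le p+1\le\frac{1600\mu}{v_p}\le\frac{3200\,m\mu}{|G_m(0)|}. \qedhere
\]
\end{proof}

With these lemmas we can prove the two theorems.

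\begin{proof}[Proof of Theorem~\ref{th:quant}]
Write $J=[\omega_0-4a,\omega_0+4a]$. Fix $M'>M$, and choose $N_0$ such that
$\|S_N\|_J\le M'$ for $N\ge N_0$.

\emph{Step 1: Averaging.} We first remove the reconstruction functions by averaging the
kernel along its diagonals, in the spirit of the Marcinkiewicz--Berman formula for
polynomial projections. Let $T_0$ be the system with transfer function
$\rho(\eta)=(1-|\eta-\omega_0|/a)_+$, and put
\[
 d_n=(T_0\psi_n)(t_n),\qquad
 F_N(u)=\sum_{n\le N}d_n\e^{\iu ut_n}
 =\frac1{2\pi}\int\rho(\eta)K_N(\eta+u,\eta)\di\eta .
\]
If $|u|\le2a$ and $\rho(\eta)\ne0$, then $\eta+u\in J$. So Fubini's theorem and
\eqref{eq:norm} give
\begin{equation}\label{eq:FN}
 \int_{-2a}^{2a}|F_N(u)|\di u\le8a\|S_N\|_J .
\end{equation}
Applied to $F_n$ and $F_{n-1}$, this also shows that the sequence $\{d_n\}$ is bounded.

\emph{Step 2: A quadrature formula.} We show that every Schwartz function $W$ with
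spectrum in $[-a,a]$ satisfies
\begin{equation}\label{eq:quad}
 \sum_{n=1}^\infty d_nW(t_n)=\frac a{2\pi}\int W(\tau)\di\tau .
\end{equation}
Choose $p$ such that $\hat p$ is infinitely differentiable, is supported in the interior
of $J$, and equals $1$ on $[\omega_0-3a,\omega_0+3a]$. Let $p_\tau=p(\cdot-\tau)$. The
function $W\cdot T_0\psi_n$ is integrable and has spectrum in $[\omega_0-2a,\omega_0+2a]$,
so convolution with $p$ reproduces it. Evaluating at $t_n$ and summing, we obtain
\[
 \sum_{n\le N}d_nW(t_n)=\int W(\tau)\,(T_0S_Np_\tau)(\tau)\di\tau .
\]
The functions $S_Np_\tau$ are bounded uniformly in $N$ and $\tau$, and by consistency they
converge pointwise to $p_\tau$. The system $T_0$ is the convolution with an integrable
function. Therefore $(T_0S_Np_\tau)(\tau)$ converges boundedly to $(T_0p)(0)=a/(2\pi)$,
and \eqref{eq:quad} follows by dominated convergence.

\emph{Step 3: Localization.} Let $W=\Delta*\kappa_a$, where $\Delta(t)=(1-2|t|/R)_+$. Then
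$\|W\|_{\PW^1}\le1$ and $\int W=R/2$. For $|t|>R$ we have
$|W(t)|\le\int_{|y|\ge|t|/2}|\kappa_a(y)|\di y$, which decays faster than any power of
$|t|$. Since $\nu$ grows polynomially,
\[
 \epsilon_R:=\sum_{|t_n|>R}|d_nW(t_n)|\to0\qquad(R\to\infty).
\]
The function
\[
 H_N(u)=\sum_{n\le N}d_nW(t_n)\e^{\iu ut_n}=\frac1{2\pi}\int_{-a}^a\hat W(y)F_N(u+y)\di y
\]
satisfies $\int_{-a}^a|H_N|\le8aM'$ for $N\ge N_0$, by \eqref{eq:FN}. Let
$n_1<\dots<n_m$ be the indices $n>N_0$ with $|t_n|\le R$, so that $m\le\nu(R)$. Put
\[
 G_k(u)=\sum_{i\le k}d_{n_i}W(t_{n_i})\e^{\iu a t_{n_i}u}.
\]
Since $G_k(u)$ differs from $H_{n_k}(au)-H_{N_0}(au)$ by at most $\epsilon_R$, we have
$\int_{-1}^1|G_k|\le16M'+2\epsilon_R$ for all $k$. On the other hand, \eqref{eq:quad} gives
$G_m(0)=aR/(4\pi)+O(1)$. Lemma~\ref{lem:key} now shows that
\[
 \frac m{\log(2m)}\ge(1-o(1))\frac{aR}{64\pi C_1M'} .
\]
In particular $\log(2m)\ge(1-o(1))\log R$. As $M'>M$ was arbitrary, the theorem follows
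with $c=1/(512\pi C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:div}]
By Theorem~\ref{th:quant}, $\sup_N\|S_N\|_J=\infty$ for every band
$J\subset[-\sigma,\sigma]$. We apply Lemma~\ref{lem:BS} to those with rational endpoints.
Every band contains one of this kind.
\end{proof}

\section{Logarithmic Oversampling}\label{sec:over}

\subsection{Approximation with Logarithmic Oversampling}

The next theorem shows that the order $R\log R$ is the true threshold. The convergent
process is simply a reordered quadrature formula for the convolution of $f$ with $h_T$.

\begin{theorem}\label{th:conv}
Let $A>0$, and let $\Gamma\subset\R$ meet the interval $[x,x+A/\log|x|]$ whenever $|x|$ is
sufficiently large. Then there exist distinct points $t_n\in\Gamma$ and weights $a_n$ such
that for all stable LTI systems $T$ and all $f\in\PW_\pi^1$
\[
 \lim_{N\to\infty}\ \sup_{t\in\R}\left|(Tf)(t)-\sum_{n=1}^Na_nf(t_n)h_T(t-t_n)\right|=0 .
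\]
The convergence holds even in the norm of $\PW_\pi^1$. The sampling series with
$\psi_n=a_n\sinc(\cdot-t_n)$ satisfies $\limsup_N\|S_N\|_{[-\pi,\pi]}\le3+C_2A$, where
$C_2$ is an absolute constant.
\end{theorem}

\begin{remark}
The set $\Gamma=\{\pm Ak/(2\log(k+2)):k\in\N\}$ satisfies the hypothesis and gives
$\nu(R)\le(4/A+o(1))R\log R$. Hence the condition $o(R\log R)$ in Theorem~\ref{th:div}
cannot be replaced by $\nu(R)\le\epsilon R\log R$ for any $\epsilon>0$. For $A\ge1$, this
example also shows that the dependence on $M$ in Theorem~\ref{th:quant} is optimal up to
an absolute factor.
\end{remark}

\begin{remark}
The proof splits each block of a convergent summation method into many small copies. This
device is due to Pe{\l}czy\'nski \cite{Pe71}; see also \cite{FPT21} for its use with
prescribed vectors. The point here is that logarithmically many copies suffice, and that
they can be placed on any set as dense as $\Gamma$.
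\end{remark}

For regular sampling sets we obtain a complete characterization.

\begin{corollary}\label{cor:iff}
Let $0=\gamma_0<\gamma_1<\cdots$ have nonincreasing gaps, and let $\gamma_k\ge k^\epsilon$
for some $\epsilon>0$ and all large $k$. Let $0<\sigma\le\pi$ and $t\in\R$. There is a
sampling series with distinct points from $\{\pm\gamma_k\}$ such that
$(TS_Nf)(t)\to(Tf)(t)$ for all stable LTI systems $T$ and all $f\in\PW_\sigma^1$ if and
only if $\gamma_k=O(k/\log k)$.
\end{corollary}

For the proof of Theorem~\ref{th:conv} we use the following result from \cite{Be89}.

\begin{theorem}[Beurling]\label{th:beurling}
Let $X\subset\R$ be uniformly discrete, with lower uniform density
$\lim_{r\to\infty}r^{-1}\inf_y\#(X\cap[y,y+r])$ greater than $2$. For every finite measure
$\mu$ on $\R$ there is a $\beta\in l^1(X)$ such that
$\sum_{x\in X}\beta_x\e^{-\iu ux}=\hat\mu(u)$ for $|u|\le2\pi$.
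\end{theorem}

We also need a quadrature lemma. We call the intervals $[i/20,(i+1)/20)$, $i\in\Z$,
\emph{cells}. A \emph{net} is a set with exactly one point in each cell.

\begin{lemma}\label{lem:net}
Every net $X$ has weights $\{\alpha_x\}_{x\in X}$ with the following property. For each
compactly supported function $b$ of bounded variation there is a finite measure $e_b$ with
\[
 \sum_{x\in X}\alpha_xb(x)\e^{-\iu ux}=\hat b(u)+\hat e_b(u),\qquad|u|\le2\pi,
\]
and $\|e_b\|\le C\Var(b)$. If $b$ is continuous and piecewise linear, then also
$\|e_b\|\le C\Var(b')$. The constants are absolute.
\end{lemma}

\begin{proof}
Let $g\in L^1(\R)$ have spectrum in $[-3\pi,3\pi]$. Comparing $g$ on each cell with its
value at the net point, we see that $\sum_x|g(x)|<\infty$ and
$\|g\|_1\le\frac1{20}\sum_x|g(x)|+\frac1{20}\|g'\|_1$. Bernstein's inequality
$\|g'\|_1\le3\pi\|g\|_1$ gives $\|g\|_1\le\frac1{10}\sum_x|g(x)|$. By the Hahn--Banach
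theorem, there are weights with $|\alpha_x|\le1/10$ such that
$\int g=\sum_x\alpha_xg(x)$ for all such $g$. Taking $g(t)=\e^{-\iu ut}(b*\kappa)(t)$, we
obtain the asserted identity with
\[
 e_b=(b-b*\kappa)\Bigl(\sum_x\alpha_x\delta_x-\mathrm dt\Bigr).
\]
The bounds follow from Lemma~\ref{lem:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Let $W_j(t)=\min\{1,(2-2^{-j}|t|)_+\}$ and $w_j=W_{j+1}-W_j$. Writing $W_j$ in terms of two
triangle functions, we see that $\frac1{2\pi}\|\hat W_j\|_1\le3$. The function $w_j$
vanishes unless $2^j<|t|<2^{j+2}$, and it satisfies $\Var(w_j)=4$ and
$\Var(w_j')\le C2^{-j}$.

Put $m_j=\lfloor j/(100A)\rfloor$. For large $j$, a cell in $2^j\le|t|\le2^{j+1}$ contains
at least $j/(30A)\ge m_{j-1}+m_j+1$ points of $\Gamma$. Hence, for a suitable $j_0$, we can
choose pairwise disjoint subsets $X_0$ and $X_{j,l}$ of $\Gamma$, where $j\ge j_0$ and
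$1\le l\le m_j$, as follows. The set $X_{j,l}$ consists of one point from each cell on
which $w_j$ does not vanish identically. The set $X_0$ consists of one point from every
second cell outside a bounded interval. It is uniformly discrete and has lower uniform
density $10$.

We complete each $X_{j,l}$ to a net, take the weights $\alpha_x$ of Lemma~\ref{lem:net},
and assign to $x\in X_{j,l}$ the weight $\alpha_xw_j(x)/m_j$. The added points play no
role, because $w_j$ vanishes there. Let $e_{j,l}$ be the measure that the lemma associates
with this net and $b=w_j/m_j$. Then $\sum_{j,l}\|e_{j,l}\|\le C\sum_j2^{-j}<\infty$. By
Theorem~\ref{th:beurling}, there are weights $\beta\in l^1(X_0)$ with
\[
 \sum_{x\in X_0}\beta_x\e^{-\iu ux}=\hat W_{j_0}(u)-\sum_{j,l}\hat e_{j,l}(u),
 \qquad|u|\le2\pi .
\]

We list the blocks $X_{j,l}$ in lexicographic order, each from left to right, and insert
one point of $X_0$ after each block so that $X_0$ is exhausted. This defines $t_n$ and
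$a_n$. Suppose that after $N$ steps the last block entered is $X_{j,l}$ and that $y$ is
its last point used. Put
\[
 B_N=W_j+\frac{l-1}{m_j}w_j+b_N,\qquad b_N=\frac1{m_j}w_j\ind_{(-\infty,y]} .
\]
Then, uniformly for $|u|\le2\pi$,
\begin{equation}\label{eq:PN}
 P_N(u):=\sum_{n\le N}a_n\e^{-\iu ut_n}=\hat B_N(u)+o(1).
\end{equation}
Indeed, the error consists of a tail of $\sum\beta_x\e^{-\iu ux}$, a tail of
$\sum\hat e_{j,l}$, and $\hat e_{b_N}$, where $\|e_{b_N}\|\le C/m_j\to0$.

The function $B_N-b_N$ is a convex combination of $W_j$ and $W_{j+1}$. Moreover,
$|\hat b_N(u)|\le Cm_j^{-1}\min(2^j,1/|u|)$. Since $K_N(\omega,\eta)=P_N(\eta-\omega)$ for
$\omega,\eta\in[-\pi,\pi]$, it follows from \eqref{eq:norm} and \eqref{eq:PN} that
\[
 \|S_N\|_{[-\pi,\pi]}\le\frac1{2\pi}\int_{-2\pi}^{2\pi}|P_N(u)|\di u
 \le3+C\frac j{m_j}+o(1)\le3+C_2A+o(1).
\]

Now let $f\in\PW_\pi^2$. By \eqref{eq:PN},
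$\widehat{S_Nf}=\widehat{fB_N}+o(1)$ uniformly on $[-\pi,\pi]$. We have $0\le B_N\le1$ and
$B_N=1$ on $[-2^j,2^j]$, so $fB_N\to f$ in $L^2(\R)$. Therefore $S_Nf\to f$ in
$\PW_\pi^1$. Since $\PW_\pi^2$ is dense and the $S_N$ are uniformly bounded, this holds
for all $f\in\PW_\pi^1$. Applying $T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $\gamma_k=O(k/\log k)$, then
$\gamma_{k+1}-\gamma_k\le\gamma_k/k=O(1/\log\gamma_{k+1})$, and Theorem~\ref{th:conv}
applies. Conversely, let the process converge. Taking for $T$ the translations, we see
that the series is consistent on $[-\sigma,\sigma]$. By Lemma~\ref{lem:BS}, the norms
$\|S_N\|_{[-\sigma,\sigma]}$ are bounded. Theorem~\ref{th:quant} with $R=\gamma_k$ gives
$\gamma_k\log\gamma_k=O(k)$, and $\log\gamma_k\ge\epsilon\log k$ for large $k$.
\end{proof}

\subsection{The Necessity of Reordering}

The series of Theorem~\ref{th:conv} passes through each dyadic time interval many times.
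If the samples are instead summed in the order of $|t_n|$, no amount of oversampling helps.
In this case a single system defeats all sampling sets, even if the weights are designed
for that system.

\begin{theorem}\label{th:order}
There is a stable LTI system $T_*$ with continuous transfer function that has the
following property. Let $0<\sigma\le\pi$, $t\in\R$, $\{a_n\}\subset\C$, and
$\{t_n\}\subset\R$ with $|t_n|\to\infty$ be arbitrary. Then there is an
$f_*\in\PW_\sigma^1$ such that $\sum_{|t_n|\le R}a_nf_*(t_n)$ does not converge to
$(T_*f_*)(t)$ as $R\to\infty$.
\end{theorem}

\begin{proof}
As in the classical theory of Fourier series, the Banach--Steinhaus theorem provides an
$\hat h_{T_*}\in C[-\pi,\pi]$ for which the Dirichlet integrals
\[
 D(y)=\frac1\pi\int_{-\pi}^\pi\hat h_{T_*}(\omega)\frac{\sin(y\omega)}\omega\di\omega,
 \qquad y>0,
\]
are unbounded. Suppose that the sums converge to $(T_*f)(t)$ for all $f\in\PW_\sigma^1$.
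Then their norms as functionals on $\PW_\sigma^1$ are bounded by some $M$. In particular,
$s(R)=\sum_{|t_n|\le R}a_n$ satisfies $|s(R)|\le M$. For the even Schwartz function
$g=\ind_{[-y,y]}*\kappa_\sigma\in\PW_\sigma^1$, summation by parts gives
\[
 |(T_*g)(t)|=\lim_{R\to\infty}\left|s(R)g(R)-\int_0^Rs(r)g'(r)\di r\right|
 \le M\|\kappa\|_1 .
\]
However, $\hat\kappa(\omega/\sigma)\e^{\iu\omega t}=1+O(|\omega|)$, and so
$(T_*g)(t)=D(y)+O(1)$ uniformly in $y$. This is a contradiction.
\end{proof}

\section{Subsequences for Complete Interpolating Sequences}\label{sec:sub}

We now return to the setting of \cite{BM14}. Let $\{t_k\}_{k\in\Z}\subset\R$ be an
increasing complete interpolating sequence for $\PW_\pi^2$ with $t_0=0$. This means that
$f\mapsto\{f(t_k)\}$ is an isomorphism of $\PW_\pi^2$ onto $l^2$, so that
\begin{equation}\label{eq:riesz}
 \|f\|_2^2\le C\sum_{k\in\Z}|f(t_k)|^2,\qquad f\in\PW_\pi^2 .
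\end{equation}
The gaps $t_{k+1}-t_k$ are bounded above and bounded away from zero; see \cite{Yo01}. In
this section, constants may depend on the sequence. Let $\phi_k\in\PW_\pi^2$ be defined by
$\phi_k(t_l)=\delta_{kl}$, and consider the Lebesgue function
\[
 \Lambda_N(\omega)=\|g_{N,\omega}\|_{\PW^1},\qquad
 g_{N,\omega}=\sum_{k=-N}^N\e^{\iu\omega t_k}\phi_k .
\]
Lemma~1 of \cite{BM14} states that $\max_{n\le N}\Lambda_n(\omega)\ge c\log N$.
Conjecture~3 of \cite{BM14} asserts that the maximum is unnecessary, that is, that for some
$c>0$
\begin{equation}\label{eq:conj}
 \Lambda_N(\omega)\ge c\log N\qquad\text{for all }N\in\N\text{ and }\omega\in[-\pi,\pi].
\end{equation}

\subsection{Frequencies Inside the Band}

\begin{theorem}\label{th:inside}
For all $N\in\N$ and $|\omega|<\pi$ we have, with $\epsilon=\pi-|\omega|$,
\[
 -C\le\Lambda_N(\omega)-\frac4{\pi^2}\log^+(\epsilon N)\le C\epsilon^{-1/2}.
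\]
\end{theorem}

Since $\Lambda_N(\omega)\ge|g_{N,\omega}(0)|=1$, inequality \eqref{eq:conj} therefore holds
on every interval $|\omega|\le\sigma<\pi$. The theorem is a quantitative relative of the
classical interior equiconvergence of nonharmonic and ordinary Fourier series \cite{Le40}.
It yields the divergence along subsequences that motivated the conjecture, and it does so
at a fixed time instant, with oversampling, and with a rate.

\begin{corollary}\label{cor:sub}
Let $t\in\R$, let $2\le N_1<N_2<\cdots$, and let $\epsilon_j>0$ tend to zero. There is a
stable LTI system $T_*$ such that for every band $J$ some $f_*\in\PW_J^1$ satisfies
\[
 \limsup_{j\to\infty}\frac1{\epsilon_j\log N_j}
 \left|\sum_{k=-N_j}^{N_j}f_*(t_k)(T_*\phi_k)(t)\right|=\infty .
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:inside} and Corollary~\ref{cor:sub}]
Let $I=[t_{-N},t_N]$, whose length $\ell$ is comparable to $N$. The function
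$q(t)=\e^{\iu\omega t}(\ind_I*\kappa_\epsilon)(t)$ belongs to $\PW_\pi^2$ and has spectrum
in $[\omega-\epsilon,\omega+\epsilon]$. We have
\[
 |q(t_k)-g_{N,\omega}(t_k)|=|(\ind_I*\kappa_\epsilon-\ind_I)(t_k)|
 \le\frac C{1+\epsilon\dist(t_k,\partial I)} .
\]
Since the $t_k$ are separated, \eqref{eq:riesz} gives
$\|q-g_{N,\omega}\|_2\le C\epsilon^{-1/2}$. By the Cauchy--Schwarz inequality, the integral
of $|\hat q-\hat g_{N,\omega}|$ is at most $C\epsilon^{-1/2}$ over $[-\pi,\pi]$, and at most
$C$ over $[\omega-\epsilon,\omega+\epsilon]$. Hence
$-C\le\Lambda_N(\omega)-\|q\|_{\PW^1}\le C\epsilon^{-1/2}$. The theorem follows from
\[
 \|q\|_{\PW^1}=\frac2\pi\int_0^1\hat\kappa(x)\frac{|\sin(\epsilon\ell x/2)|}x\di x
 =\frac4{\pi^2}\log^+(\epsilon\ell)+O(1).
\]
The corollary follows from \eqref{eq:norm} and Lemma~\ref{lem:BS}, applied to the $N_j$th
symmetric partial sums divided by $\epsilon_j\log N_j$.
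\end{proof}

\subsection{A Counterexample at the Band Edges}

The lower bound of Theorem~\ref{th:inside} degenerates as $|\omega|\to\pi$. This is
unavoidable, even for small perturbations of the integers.

\begin{theorem}\label{th:edge}
For every $0<\alpha\le1/16$ there are an increasing complete interpolating sequence with
$t_0=0$ and $|t_k-k|\le2\alpha$, and integers $N_j\to\infty$, such that
\[
 \sup_j\Lambda_{N_j}(\pm\pi)<\infty .
\]
In particular, the conjectured inequality \eqref{eq:conj} is false.
\end{theorem}

The idea is that a function $U(t/N)\e^{\iu\pi t}+V(t/N)\e^{-\iu\pi t}$ with continuous
envelopes can have abruptly truncated samples, provided that the sampling grid is shifted
at the point of truncation. The envelopes come from a scalar Riemann--Hilbert problem. Put
\[
 \delta(x)=\begin{cases}-\alpha\sgn x,&|x|\le1,\\-2\alpha\sgn x,&|x|>1,\end{cases}
 \qquad\Theta(x)=\e^{-2\pi\iu\delta(x)} .
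\]

\begin{lemma}\label{lem:RH}
There are continuous functions $U,V\in L^2(\R)$ of bounded variation such that $\hat U$ and
$\hat V$ are integrable and supported in $(-\infty,0]$ and $[0,\infty)$, respectively, and
such that for all $x\in\R$
\[
 U(x)+\Theta(x)V(x)=\ind_{[-1,1]}(x),\qquad
 |V(x)|\le C\min(|x|^{2\alpha},|x|^{4\alpha-1}).
\]
\end{lemma}

\begin{proof}
On the upper half-plane define, with principal branches and real parameters $a,b$,
\[
 Y(z)=(-\iu z)^{2\alpha}\bigl(-\iu(z-1)\bigr)^\alpha\bigl(-\iu(z+1)\bigr)^\alpha,
 \qquad r(z)=\frac{b+\iu az}{z(z^2-1)} .
\]
For real $x\ne0,\pm1$ we have $Y(x)=|Y(x)|\e^{\iu\pi\delta(x)}$, and thus
$\Theta Y=\overline Y$. Let $v=Yr$ and $u=-\Theta v=-\overline Yr$ on $\R$. The function
$Yr$ is $O(|z|^{2\alpha-1})$ near $0$, $O(|z\mp1|^{\alpha-1})$ near $\pm1$, and
$O(|z|^{4\alpha-2})$ at infinity. Hence $v$ belongs to the Hardy space $H^1$ of the upper
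half-plane. So does $\overline u$, which has the same form with $a$ replaced by $-a$, up to
sign. Consequently, $\hat v$ vanishes on $(-\infty,0]$ and $\hat u$ vanishes on
$[0,\infty)$; see \cite[Chapter~11]{Du70}. In particular, $\int u=\int v=0$.

Set $V(x)=\int_0^xv$. Since $v(-x)=-\overline{v(x)}$, we have $V(-x)=\overline{V(x)}$.
Further,
\[
 V(1)=-\e^{-\iu\pi\alpha}\left(b\int_0^1\frac{|Y(s)|}{s(1-s^2)}\di s
 +\iu a\int_0^1\frac{|Y(s)|}{1-s^2}\di s\right).
\]
Both integrals are finite and positive. We can therefore choose $a$ and $b$ such that
\begin{equation}\label{eq:jump}
 V(1)\bigl(\Theta(1^-)-\Theta(1^+)\bigr)=1 .
\end{equation}

Define $U=\ind_{[-1,1]}-\Theta V$. This function is continuous at $0$ because $V(0)=0$, at
$1$ by \eqref{eq:jump}, and at $-1$ because $U(-x)=\overline{U(x)}$. So $U$ is absolutely
continuous with $U'=u$. Since $\int v=0$, the function $V$ has the same limit $V_\infty$
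at $+\infty$ and $-\infty$. Then
\[
 0=\int u=-(\e^{4\pi\iu\alpha}-\e^{-4\pi\iu\alpha})V_\infty ,
\]
so $V_\infty=0$. The bound on $V$ now follows by integrating the bounds on $v$, and it
implies $U,V\in L^2(\R)$.

Finally, $\hat U(\omega)=\hat u(\omega)/(\iu\omega)$ and
$\hat V(\omega)=\hat v(\omega)/(\iu\omega)$ have the stated supports. They are integrable
on $[-1,1]$ because they lie in $L^2$. They are integrable outside $[-1,1]$ by the
Hausdorff--Young and H\"older inequalities, because $u,v\in L^p(\R)$ for
$1<p<1/(1-\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:edge}]
Let $N_1=2$ and $N_{j+1}=\lceil N_j^{1/\alpha}\rceil$. Define
\[
 t_k=\begin{cases}k-2\alpha\sgn k,&\text{if }N_j<|k|\le N_j^3\text{ for some }j,\\
 k-\alpha\sgn k,&\text{otherwise.}\end{cases}
\]
Kadec's theorem \cite{Yo01} states that a real sequence with $\sup_k|t_k-k|<1/4$ is a
complete interpolating sequence for $\PW_\pi^2$, and it applies here.

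Fix $N=N_j$ with $j\ge2$. All constants below are independent of $j$. Let
$U_N=U(\cdot/N)*\kappa$ and $V_N=V(\cdot/N)*\kappa$, and put
\[
 q(t)=U_N(t)\e^{\iu\pi t}+V_N(t)\e^{-\iu\pi t}.
\]
The two summands have spectra in $[\pi-1,\pi]$ and $[-\pi,-\pi+1]$. Hence
$q\in\PW_\pi^2$, and $\|q\|_{\PW^1}\le\frac1{2\pi}(\|\hat U\|_1+\|\hat V\|_1)$. By
Lemma~\ref{lem:smooth}, replacing $U_N(t_k)$ by $U(k/N)$ and $V_N(t_k)$ by $V(k/N)$ causes
an error of $l^1$-norm at most $C$. Using the identity in Lemma~\ref{lem:RH}, we obtain
\[
 \e^{-\iu\pi t_k}\bigl(q(t_k)-g_{N,\pi}(t_k)\bigr)
 =V(k/N)\bigl(\e^{-2\pi\iu t_k}-\Theta(k/N)\bigr)+r_k,\qquad\sum_k|r_k|\le C .
\]
For $N_{j-1}^3<|k|\le N^3$ we have $t_k=k+\delta(k/N)$, so the first term on the right
vanishes. Since $N_{j-1}^3\le N^{3\alpha}$, the sum of its squared moduli over the
remaining $k$ is at most
\[
 C\sum_{|k|\le N^{3\alpha}}\Bigl|\frac kN\Bigr|^{4\alpha}
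 +C\sum_{|k|>N^3}\Bigl|\frac kN\Bigr|^{8\alpha-2}
 \le CN^{12\alpha^2-\alpha}+CN^{16\alpha-1}\le C .
\]
Thus \eqref{eq:riesz} gives $\|q-g_{N,\pi}\|_2\le C$, and
\[
 \Lambda_N(\pi)\le\|q\|_{\PW^1}+\|q-g_{N,\pi}\|_2\le C .
\]
The $\phi_k$ are real on $\R$, so $\Lambda_N(-\pi)=\Lambda_N(\pi)$.
\end{proof}

\begin{remark}
Two problems remain open. First, Theorems \ref{th:quant} and~\ref{th:conv} determine the
necessary number of samples, but they do not classify all irregular sampling sets: one
assumes a counting condition and the other a gap condition. Second, in
Theorem~\ref{th:div} the weights $(T\psi_n)(t)$ depend linearly on the system.
Theorem~\ref{th:order} allows arbitrary dependence in the natural order, but we do not know
the threshold for such weights when the order is fixed and otherwise arbitrary.
\end{remark}

\end{document}
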